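\documentclass{amsart}

\usepackage{amssymb,amsthm,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
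\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Fil}{\operatorname{Fil}}

\begin{document}

\title[Singularities with prescribed exceptional divisor]{Analytic types of singularities with prescribed exceptional divisor and normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Grauert, a smooth divisor with negative normal bundle has only one neighborhood when certain first cohomology groups vanish. For curves on surfaces the converse also holds. We prove that the converse fails in every dimension $n\geq 5$, even for rational singularities. More generally, in each of these dimensions every complex projective algebraic set occurs as the space of non-conical singularities with a fixed smooth exceptional divisor and a fixed normal bundle. In dimensions 3 and 4 we show that the first order data of actual neighborhoods can be subject to arbitrary homogeneous equations.
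\end{abstract}

\maketitle

\section{Introduction}

A basic step in the study of a contraction of a divisor to a point is to decide how much of it is determined by the divisor and its normal bundle. Let $D$ be a smooth projective variety of dimension $n-1$ and let $L$ be an ample line bundle on $D$. A {\it neighborhood} of $(D,L)$ is a germ of a complex $n$-fold containing $D$ with conormal bundle $L$. In any neighborhood, $D$ contracts to a normal isolated singularity. The zero section of $L^{-1}$ gives the {\it linear} neighborhood, which contracts to the cone over $(D,L)$. We say that $(D,L)$ is {\it analytically rigid} if all its neighborhoods are isomorphic.

Let $\Theta_k$ be the sheaf of derivations of degree $k\geq1$ of $\bigoplus_{j\geq0}L^j$. It is an extension
\begin{equation}\label{E:theta}
0\longrightarrow L^k\longrightarrow\Theta_k\longrightarrow\T_D\otimes L^k\longrightarrow0 .
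\end{equation}
The first order deformations of the linear neighborhood that keep $(D,L)$ fixed form the space $\bigoplus_{k\geq1}H^1(D,\Theta_k)$. We call $(D,L)$ {\it infinitesimally rigid} if this space is zero. By the work of Grauert \cite{Grauert}, infinitesimal rigidity implies analytic rigidity. The converse is true for $n=2$, and also in any dimension if $L^2\otimes\omega_D^{-1}$ is ample (Remark \ref{R:converse}).

In this paper we consider whether the converse holds in general, and what the set of neighborhoods of a given pair can be. The first infinitesimal neighborhood of $D$ is described by a {\it class} in $H^1(D,\T_D\otimes L)$, and the same applies to abstract thickenings of $D$ of finite order (see \S\ref{prelim}). Our main result is

\begin{theorem}[Main Theorem]\label{T:main}
Let $n\geq5$ and $r\geq2$. Let $V\neq0$ be a finite dimensional complex vector space, let $Q\subset S^rV^*$ be any linear space of forms of degree $r$, and let $\hat Z\subset V$ be their common zero set. Then there are a smooth projective variety $D$ of dimension $n-1$, an ample line bundle $L$ on $D$, and isomorphisms $H^1(D,\Theta_1)\simeq H^1(D,\T_D\otimes L)\simeq V$, with the following properties.
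\begin{enumerate}
\item Every $\xi\in V$ is the class of a thickening of order $r-1$.
\item For $\xi\in V$ the following are equivalent: $\xi\in\hat Z$; $\xi$ is the class of a thickening of order $r$; $\xi$ is the class of a neighborhood.
\item For two neighborhoods the following are equivalent: they are isomorphic; they contract to isomorphic singularities; their classes differ by a nonzero scalar.
\end{enumerate}
\end{theorem}

Thus the singularities with exceptional divisor $D$ and normal bundle $L^{-1}$ are the cone, together with exactly one singularity for each point of the projective algebraic set $Z=(\hat Z\setminus0)/\C^*$. Every algebraic subset of a projective space is of this form. Taking $Z$ empty or finite we obtain

\begin{corollary}\label{C:main}
Let $n\geq5$ and let $h,\nu,s$ be positive integers.
\begin{enumerate}
\item There is an analytically rigid pair $(D,L)$ with $\dim D=n-1$ and $h^1(D,\Theta_1)=h$, all of whose first order thickenings extend to order $\nu$.
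\item There is a pair $(D,L)$ with $\dim D=n-1$ which is the exceptional divisor and conormal bundle of exactly $s$ normal singularities.
\end{enumerate}
\end{corollary}

So Grauert's condition is not necessary, and it cannot be made necessary by discarding the classes that are obstructed at some bounded order. In \S\ref{example} we give a particularly simple counterexample, in which $D$ is a bundle of Hirzebruch surfaces over $\PP^1\times\PP^1$ and the singularity is rational.

We do not decide whether analytic rigidity implies infinitesimal rigidity for $n=3$ and $n=4$. In these dimensions we prove that the existence part of the Main Theorem still holds, up to a linear factor.

\begin{theorem}\label{T:low}
Let $n=3$ or $4$, and let $\hat Z\subset V$ be as above. There are a pair $(D',L')$ with $\dim D'=n-1$ and a linear surjection $\rho\colon H^1(D',\Theta_1)\to V$ such that the classes in $H^1(D',\Theta_1)$ of the neighborhoods of $(D',L')$ form exactly the set $\rho^{-1}(\hat Z)$.
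\end{theorem}

This is false for $n=2$, where every class occurs.

Grauert's theorem was extended to singular exceptional sets by Hironaka and Rossi \cite{HR}. For surface singularities, Laufer \cite{Laufer} characterized tautness by the vanishing of an analogous first cohomology group, and this equivalence is the basis of his classification. The obstructions to extending thickenings were studied by Griffiths \cite{Griffiths} and by Dr\'ezet \cite{Drezet}. The closest computation to ours is in \cite{Drezet}: on a surface without vector fields and with $L=\omega_D$, the first order thickenings that extend to second order are cut out by one linear equation. Linear conditions can already come from the connecting homomorphisms of \eqref{E:theta}, which is why we define infinitesimal rigidity by means of $\Theta_k$ rather than the two outer terms. We know of no earlier example of a rigid pair that is not infinitesimally rigid in this sense.

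For compact manifolds, the corresponding question was posed by Morrow and Kodaira \cite[p.~45]{MK} and answered by Bauer and Pignatelli \cite{BP}. The Main Theorem is also a statement of the type of Vakil's ``Murphy's law'' \cite{Vakil}. Vakil's results, which include deformation spaces of isolated singularities, describe germs of moduli spaces up to smooth factors. Here $D$ and $L$ do not move, and the whole set of isomorphism classes is prescribed.

The proof of the Main Theorem goes as follows. We take for $D$ a bundle of Hirzebruch surfaces over a base $B$ of dimension $n-3$, and we twist it by a high power of an ample line bundle along a one-parameter group of automorphisms of the fiber. The vanishing theorems of Fujita and Kodaira then remove all of $H^1(D,\Theta_k)$ except for the contribution of the finitely many vector fields of weight zero. These play the role of the resonant terms in a Poincar\'e--Dulac normal form (\S\ref{fiber}). The classification of neighborhoods is thereby reduced to the problem of lifting one cohomology class on $B$ to the symmetric powers of a rank 2 bundle (\S\ref{red}). In \S\ref{base} we use a universal extension on a curve to construct a base for which this lifting problem is the given system of equations.

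\medskip
\noindent{\bf Conventions/Notations.}
\begin{enumerate}
\item Varieties are irreducible and defined over $\C$. Sheaves are taken in the classical topology, and on projective varieties we use GAGA without comment.
\item $\T_D$ is the tangent sheaf of $D$ and $S^k$ is the $k$-th symmetric power. For a vector bundle $\F$, the sheaf $\OO(1)$ on $\PP(\F)$ has direct image $\F$.
\item We omit pull-backs of vector bundles from the notation when no confusion can arise.
\end{enumerate}

\section{Preliminaries}\label{prelim}

The material of this section is standard; see \cite{Grauert}, \cite{Griffiths}, \cite{CM} and \cite{Drezet}.

\subsection{Neighborhoods, thickenings and their classes}

\begin{definition}
A \underline{neighborhood} of $(D,L)$ is the germ along $D$ of a complex manifold $X$ containing $D$ as a divisor, together with an identification $\I/\I^2\simeq L$, where $\I$ is the ideal sheaf of $D$. Two neighborhoods are \underline{isomorphic} if the germs of pairs $(X,D)$ and $(X',D)$ are biholomorphic. The isomorphism is allowed to induce any automorphism of $(D,L)$.

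A \underline{thickening of order $\nu$} is a complex space with reduction $D$ which is locally isomorphic to $(D,\bigoplus_{j\leq\nu}L^j)$, together with an identification of the conormal sheaf of $D$ with $L$.
\end{definition}

Let $\G=\exp\prod_{k\geq1}\Theta_k$. This is the sheaf of automorphisms of the filtered algebra $\prod_{j\geq0}L^j$ that induce the identity on the associated graded algebra. Its subgroups $\G_k=\exp\prod_{l\geq k}\Theta_l$ give central extensions
\begin{equation}\label{E:central}
1\longrightarrow\Theta_k\longrightarrow\G/\G_{k+1}\longrightarrow\G/\G_k\longrightarrow1 .
\end{equation}
Local coordinates identify the formal completion of a neighborhood $X$ locally with $\prod L^j$. The transition maps define an element of $H^1(D,\G)$ that determines the completion. We call its image $c(X)\in H^1(D,\Theta_1)$ the \underline{class} of $X$.

\begin{definition}
A class $\xi\in H^1(D,\Theta_1)$ \underline{extends to order $\nu$} if it lies in the image of $H^1(D,\G/\G_{\nu+1})$.
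\end{definition}

The subsheaf $L^\nu\subset\Theta_\nu$ consists of the multiples of the Euler derivation, and these act trivially on $\bigoplus_{j\leq\nu}L^j$. Thickenings of order $\nu$ are classified by the first cohomology set of the quotient of $\G/\G_{\nu+1}$ by this central subsheaf. For $\nu=1$ this set is $H^1(D,\T_D\otimes L)$, so every thickening has a class in this group. All the pairs constructed in \S\ref{red} will satisfy
\begin{equation}\label{E:acyclic}
H^q(D,L^k)=0\qquad\text{for all }q\geq1,\ k\geq1 .
\end{equation}
In this case $H^1(D,\Theta_1)=H^1(D,\T_D\otimes L)$, and a class extends to order $\nu$ if and only if it is the class of a thickening of order $\nu$.

\subsection{Formal and analytic equivalence}

\begin{theorem}[\cite{Grauert}, {\cite[Th.~3]{HR}}; see also \cite{CM}]\label{T:Grauert}
Let $L$ be ample. In every neighborhood $X$ of $(D,L)$ there is a contraction $\varphi\colon(X,D)\to(\bar X,q)$ of $D$ to a normal point. Two neighborhoods whose formal completions along $D$ are isomorphic are isomorphic.
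\end{theorem}

The next lemma is the step by step argument of Grauert and Hironaka--Rossi, started at the first infinitesimal neighborhood as in \cite[Lemma 4.1]{Tamas}.

\begin{lemma}\label{L:unique}
Suppose that $H^1(D,\Theta_k)=0$ for all $k\geq2$. Then the maps from $H^1(D,\G)$ and from $H^1(D,\G/\G_{\nu+1})$, $\nu\geq1$, to $H^1(D,\Theta_1)$ are injective. Two neighborhoods whose classes differ by a nonzero scalar are isomorphic.
\end{lemma}

\begin{proof}
Let $g$ and $g'$ be cocycles on the same cover with the same class. Suppose that they agree modulo $\G_k$. As \eqref{E:central} is central, $g'_{\alpha\beta}g_{\alpha\beta}^{-1}$ defines a cocycle of $\Theta_k$. This is the coboundary of a cochain $(\theta_\alpha)$, by the equality of the classes if $k=1$ and by the hypothesis if $k\geq2$. After modifying $g'$ by $(\exp\theta_\alpha)$, the two cocycles agree modulo $\G_{k+1}$. The product of the successive modifications converges in $\G$, which proves the injectivity.

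Rescaling the identification $\I/\I^2\simeq L$ multiplies $c(X)$ by an arbitrary nonzero constant. Hence the last statement follows from Theorem \ref{T:Grauert}.
\end{proof}

\begin{remark}\label{R:converse}
Suppose that $H^2(D,\Theta_k)=0$ for all $k\geq2$. This holds if $D$ is a curve. By \eqref{E:theta} and the Kodaira--Akizuki--Nakano theorem, it also holds if $L^2\otimes\omega_D^{-1}$ is ample. Then every class in $H^1(D,\Theta_k)$, $k\geq1$, is the leading term of a cocycle of $\G_k$, and a nonzero class gives a nonlinear formal neighborhood. Formal neighborhoods with ample conormal bundle are algebraizable, by Artin's theorems on isolated singularities and on formal modifications (\cite[Th.~3.8]{Artin1}, \cite{Artin2}). So in these cases analytic rigidity implies infinitesimal rigidity. We will not use this remark in the proofs.
\end{remark}

\subsection{The singularity at $q\in\bar X$}

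\begin{lemma}\label{L:sing}
Suppose that $L$ is ample and globally generated and satisfies \eqref{E:acyclic}. Let $X$ be a neighborhood. Then every section of $L^d=\I^d/\I^{d+1}$ lifts to a section of $\I^d$ near $D$, and $X$ is the normalized blow-up of $q$ on $\bar X$. In particular, two neighborhoods are isomorphic if and only if they contract to isomorphic singularities.
\end{lemma}

\begin{proof}
By \eqref{E:acyclic}, a section of $L^d$ lifts to $\I^d/\I^j$ for every $j>d$. By the theorem on formal functions it lifts to $(\varphi_*\I^d)_q$. For $d=1$ this gives $\mathfrak m_q\OO_X=\I$. Hence $X$ maps to the blow-up of $q$. This map is proper and bimeromorphic, and it is finite because $L$ is ample.
\end{proof}

\section{Vector fields on the cone over a Hirzebruch surface}\label{fiber}

Fix $r\geq2$. Let $R=\bigoplus_{k\geq0}R_k$ be the subring of $\C[t,y,z]$ in which $R_k$ is spanned by the monomials
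\[
t^ky^iz^j,\qquad 0\leq j\leq k,\quad 0\leq i\leq r(2k-j).
\]
It is generated by $R_1$. The surface $F=\Proj R$ is the Hirzebruch surface with a section $\sigma$ of self-intersection $-r$, and $\OO_F(1)=\OO_F(\sigma+2rf)$, where $f$ is a fiber of the ruling. We have $R_k=H^0(F,\OO_F(k))$. We write $\Theta_{F,k}$ for the sheaves \eqref{E:theta} of the pair $(F,\OO_F(1))$.

\begin{lemma}\label{L:fibervan}
$H^q(F,\OO_F(k))=H^q(F,\Theta_{F,k})=0$ for all $q\geq1$ and $k\geq1$.
\end{lemma}

\begin{proof}
The tangent bundle of $F$ is an extension of $\OO_F(2f)$ by $\OO_F(2\sigma+rf)$. Hence $\Theta_{F,k}$ has a filtration whose quotients are the line bundles of
\[
k\sigma+2krf,\qquad(k+2)\sigma+(2k+1)rf,\qquad k\sigma+(2kr+2)f .
\]
Each of these is of the form $\alpha\sigma+\beta f$ with $\alpha\geq0$ and $\beta\geq r\alpha$. Such a bundle has direct image $\bigoplus_{j=0}^\alpha\OO_{\PP^1}(\beta-rj)$ and no higher direct image on $\PP^1$, so it has no higher cohomology.
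\end{proof}

We use two gradings. The \underline{degree} is the exponent of $t$. The \underline{weight} is defined by giving $t,y,z$ the weights $1,1,r$. Consider the vector fields
\begin{equation}\label{E:fields}
t\,\partial_y\qquad\text{and}\qquad t^ky^{r-k}\partial_z\quad(0\leq k\leq r).
\end{equation}
They have weight 0. They are derivations of $R$, because $t\in R_1$ and because $\partial_y$ and $y^l\partial_z$, $0\leq l\leq r$, preserve each $R_k$.

\begin{lemma}\label{L:fields}
Let $k\geq1$. Every character of the diagonal torus $(\C^*)^3$ occurring in $H^0(F,\Theta_{F,k})$ is of the form $t^ky^iz^j$, where $i,j\geq-1$ and $(i,j)\neq(-1,-1)$. The subspace of weight $0$ is spanned by the fields \eqref{E:fields} of degree $k$.
\end{lemma}

\begin{proof}
Restriction to the chart $\{t\neq0\}=\Spec\C[y,z]$ embeds $H^0(F,\Theta_{F,k})$ into the span of the fields $t^{k+1}y^iz^j\partial_t$, $t^ky^iz^j\partial_y$ and $t^ky^iz^j\partial_z$ with $i,j\geq0$. Their weights are $k+i+rj$, $k+i+rj-1$ and $k+i+rj-r$ respectively. Both statements follow.
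\end{proof}

The fields \eqref{E:fields} span the Lie algebra of the unipotent group $U$ of substitutions
\begin{equation}\label{E:U}
(t,y,z)\longmapsto(t,\ y+ut,\ z+b(t,y)),
\end{equation}
where $u\in\C$ and $b$ is a binary form of degree $r$. This group acts on $R$ and preserves the ideal $R_{\geq1}$. Therefore it acts on the blow-up $\hat F$ of the vertex of $\Spec R$, which is the total space of $\OO_F(-1)$. On the exceptional divisor $F$ and on its conormal bundle, \eqref{E:U} acts through its part of degree 0, namely $z\mapsto z+b(0,1)y^r$.

\section{Reducing the classification of neighborhoods to a lifting problem}\label{red}

In this section $B$ is a smooth projective variety of dimension at least 2, $P$ and $N$ are line bundles on $B$, and $a\in H^1(B,N)$.

\subsection{Construction of the pair $(D,L)$}\label{construction}

Choose an ample line bundle $A$ such that $A\otimes P^{\pm1}$ and $A\otimes N^{\pm1}$ are nef. Let $m$ be a large integer, to be specified below. We regard $t,y,z$ as local frames of the line bundles
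\[
M_t=A^m,\qquad M_y=A^m\otimes P^{-1},\qquad M_z=M_y^{r}\otimes N^{-1}.
\]
A Laurent monomial $t^ky^iz^j$, of weight $w=k+i+rj$, is then a frame of
\[
M_{kij}=A^{mw}\otimes P^{-(i+rj)}\otimes N^{-j}.
\]
In particular, $t\partial_y$ is a frame of $P$ and $t^ky^{r-k}\partial_z$ is a frame of $N\otimes P^k$.

\begin{lemma}\label{L:m}
For all sufficiently large $m$ the following hold simultaneously for all $k\geq1$ and $i,j\geq-1$ with $(i,j)\neq(-1,-1)$.
\begin{enumerate}
\item If $w>0$, then $M_{kij}$ is ample, and $M_{kij}$ and $\T_B\otimes M_{kij}$ have no higher cohomology.
\item If $w<0$, then $H^1(B,M_{kij})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-r\leq i+rj\leq w$ and $-r\leq rj\leq w$. For $w\neq0$ this gives $|i+rj|+|j|\leq(r+1)|w|$. Hence $M_{kij}$ (if $w>0$) or its inverse (if $w<0$) is the tensor product of $A^{(m-r-1)|w|}$ with a nef line bundle.

Fujita's vanishing theorem \cite[Th.~1.4.35]{Laz} states that for a coherent sheaf $\F$ there is an $m_0$ such that $\F\otimes A^l\otimes M$ has no higher cohomology for all $l\geq m_0$ and all nef line bundles $M$. Applied to $\OO_B$ and $\T_B$, it gives (1). Since $\dim B\geq2$, (2) follows from the Kodaira vanishing theorem once $m\geq r+2$.
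\end{proof}

We fix such an $m$, large enough that the finitely many bundles $M_{1ij}$ corresponding to the monomials of $R_1$ are also globally generated.

The monomials of $R$ span a sheaf of graded algebras $\R^0=\bigoplus M_{kij}$ on $B$. Let $\U$ be the sheaf of automorphisms of $\R^0$ that are given in local frames by \eqref{E:U}. Here $u$ is a local section of $P$ and $b$ is a local section of $\bigoplus_{k=0}^rN\otimes P^k$. Represent $a$ by a cocycle $(a_{\alpha\beta})$ on a cover of $B$ by small affine open sets $B_\alpha$. Glue the algebras $\R^0|_{B_\alpha}$ by the automorphisms
\[
z\longmapsto z+a_{\alpha\beta}\,y^r .
\]
These preserve degree and weight, so we obtain a bigraded sheaf of algebras $\R$. Using the grading by degree, we put
\[
\pi\colon D=\Proj_B\R\longrightarrow B,\qquad L=\OO_D(1).
\]
Then $D$ is a locally trivial bundle with fiber $F$, and $\pi_*L^k=\R_k$. The weight defines an action of $\C^*$ on $(D,L)$ over $B$.

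\subsection{Cohomology of the sheaves $\Theta_k$}

Let $\V_k$ be the direct summand of weight 0 of $\pi_*\Theta_k$.

\begin{proposition}\label{P:cohom}
The line bundle $L$ is ample and globally generated, and it satisfies \eqref{E:acyclic}. For every $k\geq1$, the group $H^q(B,\V_k)$ is a direct summand of $H^q(D,\Theta_k)$, and
\[
H^1(D,\Theta_k)=H^1(B,\V_k).
\]
We have $\V_k=N\otimes P^k$ for $2\leq k\leq r$ and $\V_k=0$ for $k>r$, and there is an exact sequence
\begin{equation}\label{E:V1}
0\longrightarrow N\otimes P\longrightarrow\V_1\longrightarrow P\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
The structure group of $\pi$ is generated by the diagonal torus and by the flow of $y^r\partial_z$. It is connected and solvable. So the vector bundle associated with any of its representations has a filtration whose quotients are the line bundles given by the torus characters of the representation.

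In particular, $\R_k$ has a filtration whose quotients are bundles $M_{kij}$ with $i,j\geq0$, and these have positive weight. Lemmas \ref{L:fibervan} and \ref{L:m} give \eqref{E:acyclic}. The bundle $\R_1$ is an iterated extension of ample, globally generated line bundles with vanishing $H^1$. Hence it is ample and globally generated. As $D\subset\PP(\R_1)$, the same holds for $L$.

Let $\Theta_{D/B,k}\subset\Theta_k$ be the subsheaf of $\OO_B$-linear derivations. The quotient is $\pi^*\T_B\otimes L^k$. By Lemma \ref{L:fibervan}, none of these three sheaves has higher direct images, and we get a $\C^*$-equivariant exact sequence
\[
0\longrightarrow\pi_*\Theta_{D/B,k}\longrightarrow\pi_*\Theta_k\longrightarrow\T_B\otimes\R_k\longrightarrow0 .
\]
The last term has only positive weights, and it has no $H^1$ by Lemma \ref{L:m}. The first term is associated with the representation $H^0(F,\Theta_{F,k})$. By Lemmas \ref{L:fields} and \ref{L:m}, its summands of nonzero weight have no $H^1$, and its summand of weight 0 is locally spanned by the fields \eqref{E:fields} of degree $k$. The description of $\V_k$ follows, because $y^r\partial_z$ commutes with every $t^ky^{r-k}\partial_z$, while $[t\partial_y,y^r\partial_z]=r\,ty^{r-1}\partial_z$.
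\end{proof}

\subsection{The lifting problem}

For $u\in H^1(B,P)$ let
\[
0\longrightarrow P\longrightarrow\E_u\longrightarrow\OO_B\longrightarrow0
\]
be the corresponding extension. It induces surjections $S^\nu\E_u\to\OO_B$.

\begin{definition}
The class $a$ \underline{lifts to order $\nu$ along $u$} if it lies in the image of $H^1(B,N\otimes S^\nu\E_u)\to H^1(B,N)$.
\end{definition}

Gluing copies of $M_t\oplus M_y$ by $y\mapsto y+u_{\alpha\beta}t$ gives the bundle $M_y\otimes\E_u$. Thus we may view local sections of $S^\nu\E_u$ as binary forms of degree $\nu$ in $t$ and $y$, and the surjection onto $\OO_B$ takes the coefficient of $y^\nu$. For $\nu\leq r$, the operator $(\nu!/r!)\,\partial_y^{\,r-\nu}$ defines a surjection
\begin{equation}\label{E:polar}
S^r\E_u\longrightarrow S^\nu\E_u
\end{equation}
that commutes with the maps to $\OO_B$. Its kernel consists of the forms divisible by $t^{\nu+1}$.

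From now on we assume that
\begin{equation}\label{E:hyp}
H^1(B,N\otimes P^k)=0\qquad\text{for }1\leq k\leq r .
\end{equation}
By Proposition \ref{P:cohom}, we then have $H^1(D,\Theta_k)=0$ for all $k\geq2$, and \eqref{E:V1} identifies $H^1(D,\Theta_1)$ with a subspace of $H^1(B,P)$.

\begin{proposition}\label{P:lift}
Let $u\in H^1(B,P)$ and $1\leq\nu\leq r$. Then $u$ belongs to $H^1(D,\Theta_1)$ and extends to order $\nu$ if and only if $a$ lifts to order $\nu$ along $u$. If this holds for $\nu=r$, then $u$ is the class of a neighborhood of $(D,L)$.
\end{proposition}

\begin{proof}
Let $\U_k\subset\U$ be the normal subgroup generated by the flows of the fields \eqref{E:fields} of degree at least $k$. Then $\U/\U_1=N$ and $\U_{r+1}=1$. For $k\geq1$, let $\HH_k$ be the sheaf of automorphisms of $\R$ that belong to $\U_k$ under the identifications $\R|_{B_\alpha}=\R^0|_{B_\alpha}$, and put $\HH=\HH_1$. By \S\ref{fiber}, $\HH$ acts on the total space of $L^{-1}$ and induces the identity on $(D,L)$. This gives a homomorphism $\HH\to\pi_*\G$ which respects the filtrations. On the graded pieces it is the inclusion $\HH_k/\HH_{k+1}=\V_k\subset\pi_*\Theta_k$.

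\smallskip
{\it Step 1. A class $u\in H^1(D,\Theta_1)=H^1(B,\HH/\HH_2)$ extends to order $\nu$ if and only if it lifts to $H^1(B,\HH/\HH_{\nu+1})$.}

The ``if'' part is clear. We prove the converse by induction on $\nu$, the case $\nu=1$ being trivial. Let $\nu\geq2$, suppose that $u$ extends to order $\nu$, and let $h\in H^1(B,\HH/\HH_\nu)$ be a lift of $u$. By Lemma \ref{L:unique}, the image of $h$ is the only element of $H^1(D,\G/\G_\nu)$ over $u$. So this image lifts to $H^1(D,\G/\G_{\nu+1})$, and its obstruction in $H^2(D,\Theta_\nu)$ is zero. This obstruction is the image of the obstruction in $H^2(B,\V_\nu)$ to lifting $h$ to $\HH/\HH_{\nu+1}$. Since $H^2(B,\V_\nu)$ is a direct summand of $H^2(D,\Theta_\nu)$, the class $h$ lifts.

\smallskip
{\it Step 2. A class $u\in H^1(B,P)$ lifts to $H^1(B,\HH/\HH_{\nu+1})$ if and only if $a$ lifts to order $\nu$ along $u$.}

Composing with the gluing maps of $\R$ identifies the cocycles of $\HH/\HH_{\nu+1}$ with the cocycles of $\U/\U_{\nu+1}$ whose image in $N$ is $(a_{\alpha\beta})$. The group $\U$ is the semidirect product of $P$ and the commutative normal subgroup of forms $b$. Hence a cocycle of $\U/\U_{\nu+1}$ consists of a cocycle $(u_{\alpha\beta})$ of $P$ and a cocycle $(b_{\alpha\beta})$ of the bundle of forms modulo $t^{\nu+1}$, twisted by $(u_{\alpha\beta})$. The twisted bundle of all forms is
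\[
S^r(M_y\otimes\E_u)\otimes M_z^{-1}=N\otimes S^r\E_u,
\]
and by \eqref{E:polar} its quotient by the forms divisible by $t^{\nu+1}$ is $N\otimes S^\nu\E_u$. The condition on the image in $N$ says that $(b_{\alpha\beta})$ lifts $(a_{\alpha\beta})$. Such a cocycle exists exactly when the cohomology class $a$ lifts.

\smallskip
Steps 1 and 2 prove the first statement. If $a$ lifts to order $r$ along $u$, then Step 2 gives a cocycle of $\U$ itself. Use it, together with the transition functions of $M_t$, $M_y$ and $M_z$, to glue the varieties $B_\alpha\times\hat F$. The result is a smooth variety that contains $D$ with conormal bundle $L$, and its class is $u$.
\end{proof}

\subsection{Automorphisms of $(D,L)$}

\begin{lemma}\label{L:aut}
Suppose in addition that $B$ is not uniruled, that $\Aut(B)=1$, and that $H^0(B,N^{-1})=0$. Then every automorphism of $(D,L)$ acts on $H^1(D,\Theta_1)$ by a scalar.
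\end{lemma}

\begin{proof}
Let $g$ be such an automorphism. The fibers of $\pi$ are rational and $B$ is not uniruled, so $\pi\circ g$ contracts a general fiber of $\pi$. It then contracts every fiber, since $(\pi\circ g)^*A$ is numerically trivial on one fiber if and only if it is so on all of them. The same applies to $g^{-1}$. Hence $g$ covers an automorphism of $B$, which must be the identity.

It follows that $g$ acts $\OO_B$-linearly on $\pi_*\Theta_1$. The complement of $\V_1$ in this bundle has no $H^1$. So the action on $H^1(D,\Theta_1)$ is induced by the component $\V_1\to\V_1$ of $g$. As $\Hom(N\otimes P,P)=0$, this endomorphism preserves \eqref{E:V1}, and it acts on $P$ by a constant. Since $H^1(B,\V_1)\to H^1(B,P)$ is injective, it acts on $H^1(B,\V_1)$ by the same constant.
\end{proof}

\section{Computing the obstruction: a base with prescribed equations}\label{base}

Let $n$, $r$, $V$, $Q$ and $\hat Z$ be as in the Main Theorem.

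\subsection{Computations on a curve}

Let $C$ be a smooth projective curve of genus $\dim V+1$, and let $P$ be a line bundle of degree 0 and infinite order on $C$. Then $\Hom(P^j,P^k)=0$ for $j\neq k$, and $h^1(C,P)=\dim V$. We identify $V$ with $H^1(C,P)$. Let
\[
0\longrightarrow V^*\otimes P\longrightarrow\W\longrightarrow\OO_C\longrightarrow0
\]
be the universal extension, whose class is the identity in $V^*\otimes V$. Its push-out along $u\colon V^*\to\C$ is $\E_u$, so we have a map $\W\to\E_u$ for every $u\in V$.

The bundle $S^r\W$ has a filtration $S^r\W=\Fil^0\supset\dots\supset\Fil^r\supset\Fil^{r+1}=0$ with $\Fil^j/\Fil^{j+1}=S^jV^*\otimes P^j$. In particular, $Q\otimes P^r\subset\Fil^r$ is a subbundle. Put
\[
\M=S^r\W/(Q\otimes P^r),
\]
and let $\varepsilon\colon\M\to\Fil^0/\Fil^1=\OO_C$ be the projection.

\begin{lemma}\label{L:curve}
\begin{enumerate}
\item $\Hom(S^r\W,P^k)=0$ for all $k\geq1$. Hence also $\Hom(\M,P^k)=0$.
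\item If $1\leq\nu<r$, then $\varepsilon$ lifts to a map $\M\to S^\nu\E_u$ for every $u\in V$.
\item The map $\varepsilon$ lifts to a map $\M\to S^r\E_u$ if and only if $u\in\hat Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi\colon S^r\W\to P^k$ is nonzero, and let $j$ be the largest index with $\psi|_{\Fil^j}\neq0$. Then $\psi$ induces a nonzero map $S^jV^*\otimes P^j\to P^k$. So $j=k$, and this map is given by a nonzero linear form $\lambda$ on $S^kV^*$. Since it extends to $\Fil^{k-1}/\Fil^{k+1}$, the form $\lambda$ annihilates the class of the extension
\[
0\longrightarrow S^kV^*\otimes P^k\longrightarrow\Fil^{k-1}/\Fil^{k+1}\longrightarrow S^{k-1}V^*\otimes P^{k-1}\longrightarrow0 .
\]
This class lies in
\[
\Hom(S^{k-1}V^*,S^kV^*)\otimes H^1(C,P)=\Hom(S^{k-1}V^*\otimes V^*,S^kV^*).
\]
To compute it, let $e_\alpha$ be local lifts of $1$ to $\W$, so that $\theta_{\alpha\beta}=e_\beta-e_\alpha$ represents the identity of $V$. For a local section $s$ of $S^{k-1}V^*\otimes P^{k-1}$ we have
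\[
s\,e_\beta^{r-k+1}-s\,e_\alpha^{r-k+1}\equiv(r-k+1)\,s\,\theta_{\alpha\beta}\,e_\alpha^{r-k}\pmod{\Fil^{k+1}}.
\]
So the class is $r-k+1$ times the multiplication map. This is surjective, whence $\lambda=0$. The contradiction proves (1).

The map $\W\to\E_u$ induces $\psi_u\colon S^r\W\to S^r\E_u$, which commutes with the projections to $\OO_C$. Its restriction to $\Fil^r=S^rV^*\otimes P^r$ is the map to $P^r\subset S^r\E_u$ given by evaluation at $u$. For $\nu<r$, the map \eqref{E:polar} kills $P^r$. So its composition with $\psi_u$ factors through $\M$, which proves (2).

The kernel of $S^r\E_u\to\OO_C$ has a filtration with quotients $P,\dots,P^r$. By (1), $\psi_u$ is therefore the only map $S^r\W\to S^r\E_u$ that commutes with the projections. It factors through $\M$ if and only if every form in $Q$ vanishes at $u$. This proves (3).
\end{proof}

\subsection{Passing to a base of dimension $n-3$}

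\begin{proposition}\label{P:base}
For every $e\geq2$ there are a smooth projective variety $B$ of dimension $e$, line bundles $P$ and $N$ on $B$, and a class $a\in H^1(B,N)$, such that:
\begin{enumerate}
\item $H^1(B,P)=V$, $H^0(B,N^{-1})=0$, and \eqref{E:hyp} holds;
\item for $1\leq\nu<r$, the class $a$ lifts to order $\nu$ along every $u\in V$, and it lifts to order $r$ along $u$ if and only if $u\in\hat Z$;
\item $B$ is of general type and $\Aut(B)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let
\[
Y=\PP(\M^*)\times\PP^1\times\PP^e,\qquad N=\OO(1)\boxtimes\OO(-2)\boxtimes\OO .
\]
For every vector bundle $\F$ on $C$, the projection and K\"unneth formulas give isomorphisms
\[
H^1(Y,\F)=H^1(C,\F),\qquad H^1(Y,N\otimes\F)=\Hom_C(\M,\F),
\]
which are functorial in $\F$. Let $a\in H^1(Y,N)$ correspond to $\varepsilon$. We have $H^0(Y,N^{-1})=0$, because $\M$ has rank at least 2. By Lemma \ref{L:curve}, (1) and (2) hold on $Y$.

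Fix a very ample $\OO_Y(1)$. Let $B_0\subset Y$ be a smooth complete intersection of $c=\dim Y-e$ hypersurfaces of the same degree $d$, and let $\J$ be its ideal sheaf. Let $\F$ be one of the finitely many line bundles $P$, $N^{-1}$ and $N\otimes P^k$, $0\leq k\leq r$. For large $d$, Serre duality and Serre vanishing give $H^q(Y,\F(-jd))=0$ for all $j\geq1$ and $q<\dim Y$. Since $c+1<\dim Y$, the Koszul resolution of $\J$ yields
\[
H^q(Y,\J\otimes\F)=0\qquad\text{for }q\leq2 .
\]
This vanishing passes to iterated extensions, so it holds for $\F=N\otimes S^\nu\E_u$ for all $u\in V$ and $\nu\leq r$. For all these bundles, restriction to $B_0$ is an isomorphism on $H^0$ and $H^1$. Hence (1) and (2) hold on $B_0$.

For large $d$, the canonical bundle of $B_0$ is ample, so $\Aut(B_0)$ is finite. Let $B$ be the blow-up of a point $p\in B_0$ with trivial stabilizer. Pulling back to $B$ does not change the cohomology of vector bundles, so (1) and (2) still hold. An automorphism of $B$ induces an automorphism of its canonical model $B_0$ that fixes $p$. This proves (3).
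\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the Main Theorem]
Apply the construction of \S\ref{construction} to the data of Proposition \ref{P:base} with $e=n-3$. Then $\dim D=n-1$. By Proposition \ref{P:cohom}, $L$ is ample and globally generated, \eqref{E:acyclic} holds, and $H^1(D,\Theta_k)=0$ for $k\geq2$. As $r\geq2$, the class $a$ lifts to order 1 along every $u\in V$. So Proposition \ref{P:lift} gives
\[
H^1(D,\T_D\otimes L)=H^1(D,\Theta_1)=V .
\]
The same two propositions, \ref{P:lift} and \ref{P:base}, show that every class extends to order $r-1$, that the classes extending to order $r$ are those of $\hat Z$, and that these are classes of neighborhoods. Conversely, the class of a neighborhood extends to every order. This proves (1) and (2).

The first two conditions of (3) are equivalent by Lemma \ref{L:sing}, and the third implies them by Lemma \ref{L:unique}. Finally, an isomorphism of neighborhoods induces an automorphism of $(D,L)$ that takes one class to the other. By Lemma \ref{L:aut}, the classes then differ by a nonzero scalar.
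\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
For (1), take $\dim V=h$, $r=\nu+1$ and $Q=S^rV^*$. Then $\hat Z=\{0\}$. For (2), let $Q$ define a set of $s-1$ points in a projective space.
\end{proof}

\section{Neighborhoods in dimensions 3 and 4}\label{low}

\begin{proof}[Proof of Theorem \ref{T:low}]
Let $(D,L)$ be the pair with $\dim D=4$ constructed in the proof of the Main Theorem, and put $c=5-n$. Let $D'\subset D$ be the smooth zero locus of general sections $f_1,\dots,f_c$ of $L^d$, where $d$ is large, and let $L'=L|_{D'}$. Let $\J$ be the ideal sheaf of $D'$. In this proof we write $\Theta'_k$ and $\G'$ for the sheaves attached to $(D',L')$.

Since $c\leq2$ and $\dim D=4$, the Koszul resolution of $\J$, Serre duality, Serre vanishing and \eqref{E:acyclic} give
\begin{equation}\label{E:Koszul}
H^q(D,\J\otimes\Theta_k)=0\quad(1\leq k\leq r),\qquad H^q(D,\J\otimes L^{d+1})=0
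\end{equation}
for $q=1,2$. Hence $H^1(D',L'^{\,d+1})=0$, and every section of $L'^{\,d+1}$ extends to $D$.

Let $\Theta^\flat_k\subset\Theta_k$ be the sheaf of derivations that preserve the ideal $\bigoplus_j\J\otimes L^j$. We have exact sequences
\begin{gather*}
0\longrightarrow\J\otimes\Theta_k\longrightarrow\Theta_k^\flat\longrightarrow\Theta'_k\longrightarrow0,\\
0\longrightarrow\Theta_1^\flat\longrightarrow\Theta_1\longrightarrow(L'^{\,d+1})^{\oplus c}\longrightarrow0,
\end{gather*}
where the last surjection is $\theta\mapsto(\theta(f_i)|_{D'})_i$. By \eqref{E:Koszul}, the first sequence identifies $H^1(D,\Theta_1^\flat)$ with $H^1(D',\Theta'_1)$. The second one then gives an exact sequence, which defines $\rho$:
\[
H^0(D',L'^{\,d+1})^{\oplus c}\xrightarrow{\ \delta\ }H^1(D',\Theta'_1)\xrightarrow{\ \rho\ }V\longrightarrow0 .
\]

Let $X'$ be a neighborhood of $(D',L')$, and put $\G^\flat=\exp\prod_k\Theta^\flat_k\subset\G$. The surjection $\G^\flat/\G^\flat_{r+1}\to\G'/\G'_{r+1}$ is a composition of central extensions with kernels $\J\otimes\Theta_k$, $1\leq k\leq r$. By \eqref{E:Koszul}, the element of $H^1(D',\G'/\G'_{r+1})$ defined by $X'$ lifts to $H^1(D,\G^\flat/\G^\flat_{r+1})$. The image of this lift in $H^1(D,\G/\G_{r+1})$ shows that $\rho(c(X'))$ extends to order $r$. Therefore $\rho(c(X'))\in\hat Z$.

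Conversely, let $\xi\in\hat Z$, and let $X$ be a neighborhood of $(D,L)$ with class $\xi$. By Lemma \ref{L:sing}, the $f_i$ lift to sections $\tilde f_i$ of the line bundle $\I^d$. Near $D$, their common zero locus $X'$ is smooth and meets $D$ transversally in $D'$. So $X'$ is a neighborhood of $(D',L')$. Choose the local identifications of the completion of $X$ with $\prod L^j$ so that the ideal of $X'$ becomes $\prod\J\otimes L^j$. The transition maps then lie in $\G^\flat$, and hence $\rho(c(X'))=\xi$.

Now take any sections $g_i$ of $L^{d+1}$, lift them to sections $\tilde g_i$ of $\I^{d+1}$, and let $X''$ be the zero locus of the sections $\tilde f_i+\tilde g_i$ of $\I^d$. Local identifications adapted to $X''$ differ from those adapted to $X'$ by sections of $\G$. Their leading terms $\theta_\alpha\in\Theta_1$ satisfy $\theta_\alpha(f_i)|_{D'}=-g_i|_{D'}$. Thus $c(X'')-c(X')=\pm\delta\big((g_i|_{D'})_i\big)$. As the $g_i$ vary, we obtain every class in $\rho^{-1}(\xi)$.
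\end{proof}

\section{Example of a rigid pair with a rational singularity}\label{example}

The varieties of \S\ref{base} are irregular, so the corresponding singularities are not rational. For the failure of the converse of Grauert's theorem alone, a much simpler base is enough.

\begin{theorem}\label{T:example}
For every $n\geq5$ there are a smooth projective rational variety $D$ of dimension $n-1$ and an ample line bundle $L$ on $D$ such that $(D,L)$ is analytically rigid, $h^1(D,\Theta_1)=1$, and the cone over $(D,L)$ has a rational singularity.
\end{theorem}

\begin{proof}
In the construction of \S\ref{construction}, take $r=2$ and
\[
B=\PP^1\times\PP^1\times\PP^{n-5},\qquad P=\OO(-2,0,0),\qquad N=\OO(1,-2,0).
\]
Let $a$ be any nonzero element of $H^1(B,N)\simeq\C^2$. The bundle $N\otimes P=\OO(-1,-2,0)$ has no cohomology, and $N\otimes P^2=\OO(-3,-2,0)$ has no $H^1$. So \eqref{E:hyp} holds, and \eqref{E:V1} gives
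\[
H^1(D,\Theta_1)=H^1(B,P)\simeq\C .
\]
For $u\neq0$ we have $\E_u\simeq\OO(-1,0,0)^{\oplus2}$. Hence
\[
N\otimes S^2\E_u\simeq\OO(-1,-2,0)^{\oplus3},
\]
which has no cohomology. So $a$ does not lift to order 2 along $u$. By Proposition \ref{P:lift}, every neighborhood of $(D,L)$ has class 0. By Lemma \ref{L:unique}, it is isomorphic to the linear one.

The variety $D$ is a Zariski locally trivial bundle of rational surfaces over $B$, so it is rational and $\OO_D$ has no higher cohomology. Together with \eqref{E:acyclic}, this gives $\bigoplus_{k\geq0}H^q(D,L^k)=0$ for all $q\geq1$. Therefore the vertex of the cone is a rational singularity.
\end{proof}

\end{document}
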